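\documentclass[a4paper,USenglish,cleveref,thm-restate]{lipics-v2021}
\usepackage{tikz}
\nolinenumbers
\hideLIPIcs

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\Rest}{\mathbf{Rest}}

\title{Exponential Selfish Load Balancing on Restricted Identical Machines}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
We study how many improving moves selfish jobs need to reach a pure Nash
equilibrium in load balancing. Every job has a weight and a set of allowed
machines, the machines are identical, and a job pays the load of its machine.
An equilibrium of such a game can be computed in polynomial time. Without the
restrictions, or without the weights, it can also be reached by polynomially
many improving moves. To our knowledge, it was open whether such a short
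sequence always exists when both are present, and the question was open for the
more general unrelated machines as well.

We show that the answer is no: load balancing on restricted identical machines
has the all-exp property. There are instances with $N$ jobs and initial
assignments from which \emph{every} sequence of improving moves that ends in an
equilibrium has length $2^{\Omega(N)}$. This holds even if each job is allowed
on at most two machines and each machine is allowed for at most five jobs. Hence
no rule for selecting the next player guarantees fast convergence. The result
extends to unrelated machines and to weighted singleton congestion games.
\end{abstract}

\section{Introduction}

A Nash equilibrium describes the outcome of selfish behavior only if selfish
players can get there. The simplest way for them to try is to let one player at
a time switch to a better strategy. In a game with a potential function, this
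process is a local search algorithm, and its local optima are the pure
equilibria. The standard first example is load balancing~\cite{Voe2007}: jobs
choose machines, and a job moves whenever it would find a smaller load
elsewhere.

The duration of this process can depend heavily on the order in which the
players move. A class of games has the \emph{is-exp property} if, for infinitely
many games and initial states, some sequence of improving moves is exponentially
long. It has the \emph{all-exp property} if this is true of all sequences that
lead from the initial state to an equilibrium. The first property leaves room
for a good \emph{scheduler}, that is, a rule that selects the next move. The
second excludes every scheduler, even one with unlimited computing power.

Even-Dar, Kesselman, and Mansour~\cite{EKM2007} studied schedulers in the four
standard machine models: identical, restricted, related, and unrelated machines.
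On identical machines without restrictions, a bad order takes superpolynomially
many moves, whereas giving priority to the heaviest unhappy job lets each job
move at most once. In this paper, we ask whether a good order still exists when
each job may use only some of the machines. We are not aware of an earlier
answer, even for unrelated machines. Our main result is that such an order need
not exist.

\begin{restatable}{theorem}{Theoremmain}\label{thm:main}
Load balancing on restricted identical machines has the all-exp property, even
if each job is allowed on at most two machines and each machine is allowed for
at most five jobs.
\end{restatable}

For congestion games, such statements are usually derived from PLS-completeness
under tight reductions~\cite{SY1991,FPT2004}. Here, however, Gairing,
L\"ucking, Mavronicolas, and Monien~\cite{GLMM2010} showed that an equilibrium
can be computed in polynomial time, by a flow algorithm that is free to move
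jobs against their interest. So the problem is not PLS-complete unless all of
PLS is solvable in polynomial time.

Heimann, Hoang, and Hougardy~\cite{HHH2026a} recently overcame the same
difficulty for valued constraint problems on a path. They arrange the variables
in levels with geometrically growing values. Each level drives the levels below
it forward and backward, and it can take its next step only on a signal that
appears at the very end of their traversal. We carry this idea over to load
balancing. For every $n\ge1$ we obtain an instance with $46n+3$ jobs and an
initial assignment from which every maximal improving sequence has exactly
$(29\cdot3^n-27)/2$ moves.

\subsection{Previous work}

Load balancing games are singleton congestion games with weighted players. For
unweighted players, every improving sequence in a singleton game has polynomial
length~\cite{IMNSS2005}. If the costs are player-specific, improving sequences
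may cycle, but a short one to an equilibrium always exists~\cite{Mil1996}.
Ackermann, R\"oglin, and V\"ocking~\cite{ARV2009} extended this to matroid
strategy spaces. For weighted players, superpolynomial lower bounds are known
for particular orders of moves~\cite{EKM2007,FGLMR2003,ARV2009}; these are
results of the is-exp type. For related machines without restrictions,
V\"ocking~\cite{Voe2007} lists the existence of short improving sequences as an
open question.

The all-exp results we know of for congestion games use richer strategies or
richer moves. They include symmetric unweighted network games~\cite{ARV2008},
whose equilibria can also be computed in polynomial time~\cite{FPT2004}. Dumrauf
and Monien~\cite{DM2008} gave a tight PLS-completeness proof for identical
machines when coalitions of up to eight jobs may move together. Fotakis et
al.~\cite{FKLMPS2020} proved PLS-completeness for weighted network games with
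linear latencies, using a version of Max-Cut with vertex weights. The weighted
majority rule of \cref{lem:push} below is of the same kind as their flip rule,
but on a signed line graph.

Direct all-exp constructions are known for Max-Cut on graphs of maximum degree
four~\cite{MT2010,MS2023}, and the property has recently been established for
2-opt~\cite{HHH2026b}. The device of waiting until two signals agree, which our
gates and sensors implement, is Muller's C-element from the theory of
asynchronous circuits~\cite{MB1959}.

\subsection{Our contributions}

We prove \cref{thm:main} in \cref{sec:main}. The proof is self-contained. The
construction in~\cite{HHH2026a} prescribes each step through freely chosen
constraint tables. In our setting, a job has a single weight, which every other
job on its machine feels in the same way. We therefore need two further
ingredients. A \emph{gate} lets a light job hold back a heavy one, because two
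heavy influences cancel exactly. Three \emph{sensors} on a common machine pass
successive signals of a lower level to three gates in turn, so that no signal
can be used twice.

In \cref{sec:other} we transfer the result to other models.

\begin{restatable}{corollary}{Corollarymodels}\label{cor:models}
The following have the all-exp property:
\begin{enumerate}
\item load balancing games on unrelated machines;
\item weighted singleton congestion games, even if all resources have the same
      latency function, which may be any strictly increasing function;
\item local search by moves of single jobs on restricted identical machines,
      where the objective is the sum of a strictly convex function of the
      loads, or the decreasingly sorted load vector in lexicographic order.
\end{enumerate}
\end{restatable}

Call a job \emph{mobile} if it has more than one allowed machine. Our instances
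have at most four mobile jobs per machine. With two machines per mobile job and
at most two mobile jobs per machine, all improving sequences have at most
quadratic length (\cref{prop:two}). The case of three mobile jobs remains open.
Our construction relies on restrictions, so it does not answer the question
in~\cite{Voe2007} about related machines without restrictions.

\section{Preliminaries}\label{sec:prelim}

An instance consists of machines and jobs. A job has a positive integer weight
and a nonempty set of allowed machines. An \emph{assignment} puts every job on
one of its allowed machines, and the \emph{load} $L(M)$ is the total weight on
machine $M$. Moving a job of weight $w$ from $A$ to another allowed machine $B$
is \emph{improving} if
\[
   L(B)+w<L(A).
\]
A job with an improving move is \emph{unhappy}, and an \emph{equilibrium} is an
assignment without unhappy jobs. A move changes $\sum_M L(M)^2$ by
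$2w\,(L(B)+w-L(A))$, so it is improving if and only if it decreases this sum.

All our instances have the following form. Each mobile job $k$ has two allowed
machines, called its \emph{tail} and its \emph{head}. It has a positive integer
\emph{size} $z_k$ and weight $2z_k$. Its \emph{spin} is $+1$ if it is on its
head and $-1$ if it is on its tail. In formulas, the name of a job stands for
its spin. Since there is only one alternative, every improving move is a best
response.

In addition, each machine $M$ carries one \emph{fixed} job, which is allowed
only on $M$. Its weight is $K+h_M-\sum_k z_k$, where the sum is over the mobile
jobs allowed on $M$. Here $h_M\ge0$ is an integer \emph{offset}, and $K$ is a
common integer that makes all these weights positive.

We say that a mobile job $k$ \emph{contributes} $z_k\cdot k$ to its head and
$-z_k\cdot k$ to its tail. That is, it contributes $z_k$ to the machine it is on
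and $-z_k$ to the other one. Then $L(M)$ equals $K+h_M$ plus the sum of the
contributions to $M$. Let $P_M(k)$ be $h_M$ plus the contributions to $M$ of all
mobile jobs other than $k$. The \emph{push} on $k$ is
\[
   \pi(k):=P_{\mathrm{tail}(k)}(k)-P_{\mathrm{head}(k)}(k).
\]

\begin{lemma}\label{lem:push}
A mobile job $k$ is unhappy if and only if $k\cdot\pi(k)<0$.
\end{lemma}

\begin{proof}
Let $k$ be on $A$, and let $B$ be its other machine. Then
$L(A)=K+P_A(k)+z_k$ and $L(B)=K+P_B(k)-z_k$. Hence $L(B)+2z_k<L(A)$ is
equivalent to $P_B(k)<P_A(k)$. This means $\pi(k)>0$ if $A$ is the tail, and
$\pi(k)<0$ if $A$ is the head.
\end{proof}

No push in our instances will ever be zero. We say that $k$ \emph{prefers} the
spin $\sgn\pi(k)$, so a job is unhappy exactly when its spin is not the one it
prefers. We write $\maj$ for the majority of three spins.

\section{The all-exp property for restricted identical machines}\label{sec:main}

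We now turn to the main result.

\Theoremmain*

It follows from a more precise statement.

\begin{theorem}\label{thm:precise}
For every $n\ge1$ there is an instance $Q_n$ with $19n+2$ machines, one fixed
job per machine, and $27n+1$ mobile jobs, in which all weights have $O(n)$ bits.
Every mobile job has two allowed machines, and every machine is allowed for at
most four mobile jobs. Moreover, $Q_n$ has an assignment from which every
maximal sequence of improving moves has length $(29\cdot3^n-27)/2$.
\end{theorem}

\begin{proof}
The mobile jobs of $Q_n$ form \emph{levels} $0,\dots,n$. The levels are
connected through machines $G_1,\dots,G_{n+1}$ and $X_1,\dots,X_{n+1}$. Put
\[
   m_{i,j}:=10^{4i+1-j}\qquad\text{and}\qquad\rho_i:=10^{4i-3}.
\]
For $i\ge1$ and $1\le j\le4$ we have $10\le\rho_i\le m_{i,j}$ and
$\rho_{i+1}=10\,m_{i,1}$.

Level $0$ is a single job $y_0$ of size $1$ with tail $G_1$ and head $X_1$. For
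$1\le i\le n$, level $i$ consists of four \emph{stages}. Stage $j$ has an
\emph{entry machine} $R_{i,j}$, where $R_{i,1}:=G_{i+1}$ and the other three are
new machines. It also has machines $I$ and $E$ of its own and, if $j\le3$,
machines $D$ and $Z$ of its own. Its jobs are listed in \cref{tab:jobs}; see
also \cref{fig:stage}. We write $a_{i,j}$, $b_{i,j}$, and so on, only when the
stage is not clear from the context.

The machine $G_{n+1}$ has offset $\rho_{n+1}$, and all other offsets are zero.
We take $K=10^{4n+2}$.

\begin{table}[t]
\centering
\caption{The jobs in stage $j$ of level $i\ge1$, where $m=m_{i,j}$.}
\label{tab:jobs}
\begin{tabular}{l|c|c|c|c}
job & stages & tail & head & size\\ \hline
$a$              & $1,2,3,4$ & $R_{i,j}$ & $I$         & $3m$\\
$b$              & $1,2,3,4$ & $I$       & $E$         & $7m$\\ \hline
$d$              & $1,2,3$   & $I$       & $D$         & $m$\\
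$p$              & $1,2,3$   & $I$       & $Z$         & $1$\\
$r$ (request)    & $1,2,3$   & $E$       & $G_i$       & $\rho_i$\\
$s$ (sensor)     & $1,2,3$   & $Z$       & $X_i$       & $2$\\
$g$ (gate)       & $1,2,3$   & $D$       & $Z$         & $m+1$\\
$o$ (output)     & $1,2,3$   & $Z$       & $R_{i,j+1}$ & $m$\\ \hline
$y_i$ (report)   & $4$       & $I$       & $X_{i+1}$   & $1$
\end{tabular}
\end{table}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,thick,
  mach/.style={draw,rounded corners,minimum size=7mm,fill=yellow!40}]
  \node[mach] (R) at (0,0)      {$R_{i,j}$};
  \node[mach] (I) at (2,0)      {$I$};
  \node[mach] (E) at (2,1.6)    {$E$};
  \node[mach] (G) at (4,1.6)    {$G_i$};
  \node[mach] (X) at (7.6,1.6)  {$X_i$};
  \node[mach] (D) at (4.8,-1.2) {$D$};
  \node[mach] (Z) at (7.6,0)    {$Z$};
  \node[mach] (S) at (10,0)     {$R_{i,j+1}$};
  \draw[->] (R) -- node[above] {$a$} (I);
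  \draw[->] (I) -- node[left]  {$b$} (E);
  \draw[->] (E) -- node[above] {$r$} (G);
  \draw[->] (I) -- node[above] {$p$} (Z);
  \draw[->] (I) -- node[below] {$d$} (D);
  \draw[->] (D) -- node[below] {$g$} (Z);
  \draw[->] (Z) -- node[right] {$s$} (X);
  \draw[->] (Z) -- node[above] {$o$} (S);
  \draw[->,dashed,gray] (G) -- node[above] {\small level $i-1$} (X);
\end{tikzpicture}
\caption{A stage $j\le3$ of level $i$. Boxes are machines, and solid arrows are
mobile jobs, directed from tail to head. The three stages share $G_i$ and
$X_i$.}
\label{fig:stage}
\end{figure}

Each level $i\ge1$ has $3\cdot8+3=27$ jobs. Counting $G_i$ and $X_i$ with level
$i$, it has $19$ machines. For $i\le n$, the mobile jobs allowed on $G_i$ are
the three requests of level $i$ and the job $a_{i-1,1}$ (the job $y_0$ if
$i=1$). Those allowed on $X_i$ are the three sensors of level $i$ and the job
$y_{i-1}$. The table shows that no other machine is allowed for more than four
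mobile jobs. So $Q_n$ has the stated form.

The \emph{input of level $i$} is
\[
   c_i:=\sgn(r_{i+1,1}+r_{i+1,2}+r_{i+1,3})\quad\text{for }0\le i<n,
   \qquad c_n:=+1.
\]
The \emph{input of stage $j$} of level $i$ is $c_i$ if $j=1$, and $o_{i,j-1}$
otherwise.

Informally, when the input of a level changes, its stages become active one
after the other. Each of the first three reverses its request, which changes the
input of the level below. Its gate then waits until that level has finished and
has reversed its report. The next three claims give the preferences of all jobs
in an arbitrary assignment.

\begin{claim}[Jobs that follow a single signal]\label{cl:follow}
The job $y_0$ prefers $c_0$. In every stage, the following holds for those jobs
that the stage contains:
\begin{itemize}
\item $a$ prefers the input of the stage, and $b$ prefers $a$;
\item $r$ prefers $b$, and each of $d$, $p$, and $y_i$ prefers $-b$;
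\item $o$ prefers $g$.
\end{itemize}
\end{claim}

\begin{claimproof}
For each of these jobs, one term of the push comes from its tail and exceeds all
other terms together. For $y_0$ and for $a$ in stage $1$, we count the
contributions of the three requests as one term. They add up to an odd multiple
of their common size. For $a_{n,1}$ this term is the offset. With
$m=m_{i,j}\ge10$, the terms are as follows.
\[
\begin{array}{c|l|l|c}
\text{job}&\text{leading term}&\text{other terms come from}&\text{their total size}\\ \hline
y_0 & (\ge10)\cdot c_0            & \text{three sensors}              & 6\\
a   & (\ge10m)\cdot\text{input}   & b,d,p\ \text{ or }\ b,y_i         & \le8m+1\\
b   & 3m\cdot a                   & d,p,r\ \text{ or }\ y_i           & \le2m+1\\
r   & 7m\cdot b                   & \text{three other jobs of }G_i    & \le3m\\
d   & -7m\cdot b                  & a,p,g                             & 4m+2\\
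p   & -7m\cdot b                  & a,d,g,s,o                         & 6m+3\\
y_i & -7m\cdot b                  & a,\text{ at most three sensors}   & \le3m+6\\
o   & (m+1)\cdot g                & p,s,\text{ the next job }a        & 3+3m/10
\end{array}
\]
In the row for $r$ we used that every mobile job allowed on $G_i$ has size at
most $\rho_i\le m$. In each row, the leading term determines the sign of the
push.
\end{claimproof}

\begin{claim}[Gates]\label{cl:gate}
A gate $g$ prefers $\maj(d,o,s)$.
\end{claim}

\begin{claimproof}
We have $P_D(g)=m\,d$ and $P_Z(g)=p-m\,o-2s$. Therefore
\[
   \pi(g)=m\,(d+o)+2s-p.
\]
If $d=o$, the first term has absolute value $2m>3$, and $g$ prefers $d$. If
$d\ne o$, the first term vanishes, and $2s-p$ has the sign of $s$.
\end{claimproof}

\begin{claim}[Sensors]\label{cl:sensor}
Let $s$ be a sensor of level $i$, and let $s'$ and $s''$ be the other two
sensors of this level.
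\begin{enumerate}
\item If $g\ne o$, then $s$ prefers $g$.
\item If $g=o$ and $s'=s''$, then $s$ prefers $-s'$.
\item If $g=o$ and $s'\ne s''$, then $s$ prefers $\maj(g,p,-y_{i-1})$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Subtracting $P_{X_i}(s)$ from $P_Z(s)$ gives
\[
   \pi(s)=(m+1)\,g-m\,o+p-y_{i-1}-2(s'+s'').
\]
In the first case, the first two terms add up to $(2m+1)g$, and the others have
absolute value at most $6$ in total. In the second case,
$\pi(s)=g+p-y_{i-1}-4s'$. In the third case, $\pi(s)=g+p-y_{i-1}$.
\end{claimproof}

\subparagraph{Rest assignments.}
Let $u\in\{-1,+1\}$. A stage is \emph{at rest with sign $u$} if its jobs $a$,
$b$, and $r$ (where present) have spin $u$ and all its other jobs have spin
$-u$.

\begin{claim}[Stages at rest]\label{cl:rest}
Suppose that a stage is at rest with sign $u$, that its input is $u$, and that
the three sensors of its level do not all have the same spin. Then no job of the
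stage is unhappy.
\end{claim}

\begin{claimproof}
The jobs in \cref{cl:follow} have their preferred spins. So does the gate, since
$d=o=s=g$. For the sensor we have $g=o=p=s$. If $s'=s''$, then $s=-s'$ by
assumption. Otherwise $\maj(g,p,-y_{i-1})=s$. In both cases \cref{cl:sensor}
shows that $s$ has its preferred spin.
\end{claimproof}

Let $V_i$ be the set of jobs of levels $0,\dots,i$. For $c\in\{-1,+1\}$ define
the assignment $\Rest_i(c)$ of $V_i$ as follows: $y_0=c$, and in each of the
levels $1,\dots,i$ the four stages are at rest with signs $c,-c,c,-c$. In this
assignment, each of these levels has requests $(c,-c,c)$, sensors $(-c,c,-c)$,
and report $c$. In particular $c_0=\dots=c_{i-1}=c$, and the input of each stage
$j\ge2$ equals its sign. \cref{cl:follow,cl:rest} thus give:
\begin{itemize}
\item[(*)] If $V_i$ is in $\Rest_i(c)$ and $c_i=c$, then no job of $V_i$ is
unhappy.
\end{itemize}
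The initial assignment of $Q_n$ is $\Rest_n(-1)$.

\subparagraph{Length of the improving sequences.}
By \cref{cl:follow,cl:gate,cl:sensor}, the preferences of the jobs in $V_i$ are
determined by the spins in $V_i$ and by $c_i$. We may therefore study $V_i$ on
its own, with $c_i$ as a parameter. A \emph{run of $V_i$ with input $c$} is a
sequence of moves of unhappy jobs of $V_i$ during which $c_i=c$. Define
\[
   T_0:=1,\qquad T_i:=3\,T_{i-1}+27,\qquad\text{so that}\qquad
   T_i=\frac{29\cdot3^i-27}{2}.
\]
We prove the following statement by induction on $i$, for both values of $c$.

\medskip\noindent
$(A_i)$: Every maximal run of $V_i$ with input $c$ that starts in $\Rest_i(-c)$
has exactly $T_i$ moves and ends in $\Rest_i(c)$. The job $y_i$ makes the last
move of the run and no other.

\medskip\noindent\textbf{Base case $i=0$.}
The job $y_0$ has spin $-c$ and prefers $c$, so it moves exactly once.

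\medskip\noindent\textbf{Induction step.}
Let $i\ge1$ and put $u_j:=(-1)^{j-1}c$ for $0\le j\le4$. Initially, stage $j$ of
level $i$ is at rest with sign $-u_j$. For $0\le j\le3$, let $\mathbf C_j$ be
the assignment of $V_i$ in which
\begin{itemize}
\item every stage $k\le j$ of level $i$ is at rest with sign $u_k$,
\item every stage $k>j$ of level $i$ is at rest with sign $-u_k$, and
\item $V_{i-1}$ is in $\Rest_{i-1}(u_j)$.
\end{itemize}
Thus $\mathbf C_0=\Rest_i(-c)$. The requests and sensors of level $i$ have the
following spins.
\[
\begin{array}{c|c|c|c}
 &\text{requests}&\text{sensors}&c_{i-1}\\ \hline
\mathbf C_0&(-c,c,-c)&(c,-c,c)&-c\\
\mathbf C_1&(c,c,-c)&(-c,-c,c)&c\\
\mathbf C_2&(c,-c,-c)&(-c,c,c)&-c\\
\mathbf C_3&(c,-c,c)&(-c,c,-c)&c
\end{array}
\]

Fix $j\in\{1,2,3\}$ and write $u:=u_j$. We show that a maximal run that has
reached $\mathbf C_{j-1}$ reaches $\mathbf C_j$ after exactly $8+T_{i-1}$
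further moves. In $\mathbf C_{j-1}$, stage $j$ has input $u$ and is at rest with
sign $-u$, and $V_{i-1}$ is in $\Rest_{i-1}(-u)$. Give the jobs of stage $j$ the
following \emph{prerequisites}.
\[
\begin{array}{l|c|c|c|c|c|c}
\text{job}&a&b&d,\ p,\ r&s&g&o\\ \hline
\text{prerequisites}&\text{none}&a&b&p,\ y_{i-1}&d,\ s&g
\end{array}
\]
Counting moves from $\mathbf C_{j-1}$ on, we claim that the following holds up
to and including the first move of $o$. Only jobs of stage $j$ and of $V_{i-1}$
move, and a job of stage $j$ moves at most once, and only after its
prerequisites have moved. Assume that this is true so far and that $o$ has not
yet moved. We determine all unhappy jobs of $V_i$.

\emph{The other stages of level $i$.}
They are still at rest. As $o$ has not moved, the input of each of them equals
its sign. By the table of spins above, the two sensors outside stage $j$ have
opposite spins. Hence \cref{cl:rest} applies, and none of these stages has an
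unhappy job.

\emph{The lower levels.}
The two requests outside stage $j$ also have opposite spins, so $c_{i-1}=r$.
Before $r$ moves we have $c_{i-1}=-u$, and by (*) no job of $V_{i-1}$ is
unhappy. After $r$ has moved we have $c_{i-1}=u$, and the moves of $V_{i-1}$
form a run with input $u$ that starts in $\Rest_{i-1}(-u)$. By $(A_{i-1})$, some
job of $V_{i-1}$ is unhappy until $y_{i-1}$ has moved. At that point $V_{i-1}$
has made $T_{i-1}$ moves, is in $\Rest_{i-1}(u)$, and has no unhappy job.

\emph{Stage $j$.}
We check that a job of this stage is unhappy if and only if it has not moved and
all its prerequisites have.
\begin{itemize}
\item For $a$, $b$, $d$, $p$, $r$, and $o$, this follows from \cref{cl:follow}.
\item The jobs $d$, $s$, $g$, and $o$ start with spin $u$, and $o$ still has it.
      By \cref{cl:gate}, the gate prefers $-u$ exactly when both $d$ and $s$
      have moved.
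\item Suppose that $g$ has not moved. Then $g=o=u$, and by the third case of
      \cref{cl:sensor} the sensor prefers $\maj(u,p,-y_{i-1})$. Both $p$ and
      $-y_{i-1}$ start with the value $u$. So $s$ prefers $-u$ exactly when both
      $p$ and $y_{i-1}$ have moved. If instead $g$ has moved, then $s$ has moved
      before it. By the first case of \cref{cl:sensor}, $s$ prefers $g=-u$,
      which is the spin it has.
\end{itemize}

Consequently, the next move again obeys the claimed restrictions. Moreover, a
next move exists. Take the first job in the order $a,b,d,p,r,s,g,o$ that has not
moved. It is unhappy unless it is $s$ and $y_{i-1}$ has not moved, and in that
case some job of $V_{i-1}$ is unhappy. The number of moves that obey the
restrictions is at most $8+T_{i-1}$, so $o$ eventually moves. Its direct and
indirect prerequisites are $y_{i-1}$ and all other jobs of the stage except $r$,
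and $y_{i-1}$ moves only after $r$. Hence at this point each of the eight jobs
has moved exactly once, and $V_{i-1}$ has completed its $T_{i-1}$ moves. The
assignment is $\mathbf C_j$, as claimed.

The run therefore reaches $\mathbf C_3$ after $3(8+T_{i-1})$ moves, none of
which is a move of $y_i$. From then on, stages $1$ to $3$ and $V_{i-1}$ have no
unhappy job, by \cref{cl:rest} and (*). Stage $4$ has input $u_4$ and is at rest
with sign $-u_4$. By \cref{cl:follow}, its jobs $a$, $b$, and $y_i$ move once
each, in this order. The resulting assignment is $\Rest_i(c)$, where the run
ends by (*). Its length is $3(8+T_{i-1})+3=T_i$. This proves $(A_i)$.

Finally, $V_n$ contains all mobile jobs, and $c_n=+1$ in every assignment. So
the runs of $V_n$ with input $+1$ are exactly the improving sequences of $Q_n$.
By $(A_n)$, every maximal one that starts in $\Rest_n(-1)$ has length $T_n$.
\end{proof}

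The instance $Q_n$ has $N=46n+3$ jobs, so $T_n=2^{\Omega(N)}$, and
\cref{thm:main} follows.

\section{Other models and a quadratic bound}\label{sec:other}

On unrelated machines, a job has a separate processing time on each machine, and
it pays the total processing time on the machine it uses. In a weighted
singleton congestion game, a player picks one of her allowed resources and pays
its latency, which is a function of the total weight on it.

\Corollarymodels*

\begin{proof}
In each case, we check that the improving moves are those of $Q_n$.

For the first part, let a job's processing time be its weight on its allowed
machines. On all other machines, let it exceed the total weight of all jobs. A
move to such a machine is never improving, and all other moves are unaffected.

For the second part, a strictly increasing function $f$ satisfies
$f(L(B)+w)<f(L(A))$ if and only if $L(B)+w<L(A)$.

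For the third part, a move replaces the loads $L(A)$ and $L(B)$ by $L(A)-w$ and
$L(B)+w$, which have the same sum. Each of the two objectives improves if and
only if the absolute difference of these two loads decreases. The condition
$|L(A)-L(B)-2w|<|L(A)-L(B)|$ is equivalent to $L(B)+w<L(A)$.
\end{proof}

Some machines must be shared by more than two mobile jobs for our result to
hold. To see this, we use the following fact~\cite[Theorem~2]{HHH2026a}, which
goes back to Kaznatcheev, Cohen, and Jeavons~\cite{KCJ2020}. Let an objective on
$N$ Boolean variables be a sum of terms, each depending on at most two
variables, with each variable occurring in at most two terms. Then every
sequence of strictly improving flips of single variables has length $O(N^2)$.

\begin{proposition}\label{prop:two}
Consider an instance on restricted identical machines with $N$ jobs. If every
job has at most two allowed machines and every machine is allowed for at most
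two mobile jobs, then every improving sequence has length $O(N^2)$.
\end{proposition}

\begin{proof}
Take the spins of the mobile jobs as variables, and maximize $-\sum_M L(M)^2$.
Each term depends on at most two variables, and each variable occurs in two
terms. By \cref{sec:prelim}, the improving flips are exactly the improving
moves.
\end{proof}

\section*{Statement on usage of generative AI}
The construction, the proofs, and the text of this paper were produced by an AI
system (Claude). The instances $Q_n$ have not been simulated on a computer.

\begin{thebibliography}{99}

\bibitem{ARV2008}
H.~Ackermann, H.~R\"oglin, and B.~V\"ocking.
On the impact of combinatorial structure on congestion games.
\emph{Journal of the ACM}, 55(6), 2008.

\bibitem{ARV2009}
H.~Ackermann, H.~R\"oglin, and B.~V\"ocking.
Pure Nash equilibria in player-specific and weighted congestion games.
\emph{Theoretical Computer Science}, 410(17), 2009.

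\bibitem{DM2008}
D.~Dumrauf and B.~Monien.
On the road to PLS-completeness: 8 agents in a singleton congestion game.
In \emph{WINE}, 2008.

\bibitem{EKM2007}
E.~Even-Dar, A.~Kesselman, and Y.~Mansour.
Convergence time to Nash equilibrium in load balancing.
\emph{ACM Transactions on Algorithms}, 3(3), 2007.

\bibitem{FPT2004}
A.~Fabrikant, C.~Papadimitriou, and K.~Talwar.
The complexity of pure Nash equilibria.
In \emph{STOC}, 2004.

\bibitem{FGLMR2003}
R.~Feldmann, M.~Gairing, T.~L\"ucking, B.~Monien, and M.~Rode.
Nashification and the coordination ratio for a selfish routing game.
In \emph{ICALP}, 2003.

\bibitem{FKLMPS2020}
D.~Fotakis, V.~Kandiros, T.~Lianeas, N.~Mouzakis, P.~Patsilinakos, and
S.~Skoulakis.
Node-Max-Cut and the complexity of equilibrium in linear weighted congestion
games. In \emph{ICALP}, 2020.

\bibitem{GLMM2010}
M.~Gairing, T.~L\"ucking, M.~Mavronicolas, and B.~Monien.
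Computing Nash equilibria for scheduling on restricted parallel links.
\emph{Theory of Computing Systems}, 47(2), 2010. Preliminary version in
\emph{STOC}, 2004.

\bibitem{HHH2026a}
S.~Heimann, H.~P. Hoang, and S.~Hougardy.
Exponential local search in bounded-occurrence MAX-CSP.
arXiv:2610.16898, 2026.

\bibitem{HHH2026b}
S.~Heimann, H.~P. Hoang, and S.~Hougardy.
Closing all-exp gaps in local search for the traveling salesman problem and
maximum constraint assignment. arXiv:2610.31513, 2026.

\bibitem{IMNSS2005}
S.~Ieong, R.~McGrew, E.~Nudelman, Y.~Shoham, and Q.~Sun.
Fast and compact: A simple class of congestion games.
In \emph{AAAI}, 2005.

\bibitem{KCJ2020}
A.~Kaznatcheev, D.~A. Cohen, and P.~G. Jeavons.
Representing fitness landscapes by valued constraints to understand the
complexity of local search.
\emph{Journal of Artificial Intelligence Research}, 69, 2020.

\bibitem{MS2023}
L.~Michel and A.~Scott.
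Superpolynomial smoothed complexity of 3-FLIP in Local Max-Cut.
arXiv:2310.19594, 2023.

\bibitem{Mil1996}
I.~Milchtaich.
Congestion games with player-specific payoff functions.
\emph{Games and Economic Behavior}, 13(1), 1996.

\bibitem{MT2010}
B.~Monien and T.~Tscheuschner.
On the power of nodes of degree four in the local Max-Cut problem.
In \emph{CIAC}, 2010.

\bibitem{MB1959}
D.~E. Muller and W.~S. Bartky.
A theory of asynchronous circuits.
In \emph{Proceedings of an International Symposium on the Theory of Switching}.
Harvard University Press, 1959.

\bibitem{SY1991}
A.~A. Sch\"affer and M.~Yannakakis.
Simple local search problems that are hard to solve.
\emph{SIAM Journal on Computing}, 20(1), 1991.

\bibitem{Voe2007}
B.~V\"ocking.
Selfish load balancing.
In \emph{Algorithmic Game Theory}, chapter~20. Cambridge University Press, 2007.

\end{thebibliography}
\end{document}
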